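# A short proof of the strong diffusive limit of the Boltzmann equation with Maxwell boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Guo, Jung and Zhou on global strong solutions of the hard-sphere Boltzmann equation in a bounded domain and their incompressible Navier–Stokes–Fourier limit. One argument, around the fixed Maxwellian, covers every accommodation coefficient $\alpha\in[0,1]$. It uses no elliptic boundary value problem, no averaging lemma and no rotating Maxwellian. We also show that the limiting temperature equation contains a nonlocal term that is missing from the original statement.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded connected domain of class $C^2$. Extend its outer normal $n$ to a $C^1$ field with $|n|\le1$. Put
$$\mu=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad w=e^{\beta|v|^2}\quad(0<\beta<\tfrac14),\qquad \ell=\alpha/\varepsilon .$$
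For $F=\mu+\varepsilon\sqrt\mu f$, the Boltzmann equation with Maxwell boundary condition is
$$\varepsilon\partial_tf+v\cdot\nabla_xf+\varepsilon^{-1}Lf=g,\qquad f|_{\gamma_-}=\mathcal Bf,\qquad f(0)=f_0,\tag{1}$$
with $g=\Gamma(f,f)$. Here $\gamma_\pm=\{(x,v)\in\partial\Omega\times\mathbb R^3:\pm n\cdot v>0\}$ and, with the usual post-collisional velocities,
$$\Gamma(f,h)=\iint|(v-v_*)\cdot\omega|\sqrt{\mu(v_*)}\,[f(v')h(v_*')-f(v)h(v_*)]\,d\omega\,dv_*,$$
$$Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)=\nu f-Kf,$$
$$\mathcal Bf=(1-\alpha)f(x,R_xv)+\alpha P_\gamma f,\qquad P_\gamma f=\sqrt{2\pi\mu}\int_{n\cdot v_*>0}(f\sqrt\mu)(v_*)\,n\cdot v_*\,dv_*,$$
where $R_xv=v-2(n\cdot v)n$. A *solution* satisfies (1) in the sense of distributions and traces, with $wf$ bounded on bounded time intervals.

Let $P$ be the orthogonal projection onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$, and set $f^\perp=f-Pf$ and $Q=I-P_\gamma$. We use the following norms.

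- $|\cdot|_2$, $|\cdot|_\nu$, $|\cdot|_{1/\nu}$ are the $L^2_v$ norms for the measures $dv$, $\nu\,dv$, $\nu^{-1}dv$.
- $\|\cdot\|$, $\|\cdot\|_\nu$, $\|\cdot\|_{1/\nu}$ are the corresponding norms in $(x,v)$, and $(\cdot,\cdot)$ is the unweighted inner product.
- $\|\cdot\|_+$ and $(\cdot,\cdot)_+$ refer to $L^2(\gamma_+,n\cdot v\,dv\,dS)$.
- $\|\cdot\|_\infty$ is the essential supremum in all variables present.

Let $\mathcal R$ be the space of infinitesimal rigid motions tangent to $\partial\Omega$. Let $\Pi$ be the orthogonal projection of $L^2_{x,v}$ onto the finite-dimensional space
$$\mathcal N=\{(a+b(x)\cdot v+c|v|^2)\sqrt\mu:\ a,c\in\mathbb R,\ b\in\mathcal R\}.$$

### 1.2 Results

Let $\dot f_0$ be the value of $\partial_tf(0)$ given by (1). Define
$$\begin{aligned}[f_0]={}&\|f_0\|+\|\dot f_0\|+\varepsilon^{1/2}\|wf_0\|_\infty+\varepsilon^{3/2}\|w\dot f_0\|_\infty\\&+\|v\cdot\nabla f_0\|+\varepsilon^{-1}\|f_0^\perp\|_\nu+\ell^{1/2}\|Qf_0\|_++\ell^{-1/2}\|\Pi f_0\|.\end{aligned}$$
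When $\ell=0$, the last term is $0$ if $\Pi f_0=0$ and $\infty$ otherwise. Define also
$$\mathcal E(f)^2=\sup_t\|f\|^2+\int_0^\infty\big(\|Pf\|^2+\varepsilon^{-2}\|f^\perp\|_\nu^2+\ell\|Qf\|_+^2+\|P_\gamma f\|_+^2\big)\,dt.$$

**Theorem 1.** There are $\varepsilon_0,\delta_0,C>0$, depending only on $\Omega$ and $\beta$, with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $0\le\alpha\le1$. Suppose that $f_0$ satisfies the boundary condition, has zero mass $(f_0,\sqrt\mu)=0$, and $[f_0]\le\delta_0$. Then the Boltzmann equation has a unique global solution, and
$$\mathcal E(f)+\mathcal E(\partial_tf)+\varepsilon^{1/2}\|wf\|_\infty+\varepsilon^{3/2}\|w\partial_tf\|_\infty+\sup_t\|Pf\|_{L^6}\le C[f_0].\tag{2}$$
If $F(0)\ge0$, then $F\ge0$.

**Theorem 2.** Let $f^\varepsilon$ be such solutions, with $\varepsilon\to0$ and $\ell\to\sqrt{2\pi}\,\lambda\in[0,\infty]$. If $\lambda=0$, assume $\Pi f^\varepsilon_0=0$. Suppose that $f_0^\varepsilon\to(\varrho_0+u_0\cdot v+\vartheta_0\frac{|v|^2-3}2)\sqrt\mu$ in $L^2_{x,v}$. Then
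$$f^\varepsilon\to f^*=\Big(\varrho+u\cdot v+\vartheta\frac{|v|^2-3}2\Big)\sqrt\mu\quad\text{strongly in }(L^2\cap L^\infty)(\mathbb R_+;L^2_{x,v}).$$
In particular the velocity moments converge strongly. The fields $\varrho,u,\vartheta$ belong to $H^1(\mathbb R_+;H^1(\Omega))$. Writing $\bar\vartheta(t)$ for the mean of $\vartheta$ over $\Omega$, they form the unique Leray–Hopf weak solution of
$$\begin{gathered}\partial_tu+u\cdot\nabla u+\nabla p=\sigma\Delta u,\qquad \operatorname{div}u=0,\\ \partial_t\big(\vartheta-\tfrac25\bar\vartheta\big)+u\cdot\nabla\vartheta=\kappa\Delta\vartheta,\qquad \varrho+\vartheta=\bar\vartheta,\end{gathered}\tag{3}$$
with data $(u_0,\vartheta_0)$. The boundary conditions are $u=0$, $\vartheta=0$ if $\lambda=\infty$, and otherwise
$$u\cdot n=0,\qquad[\sigma(\nabla u+\nabla u^{\mathsf T})n+\lambda u]^{\rm tan}=0,\qquad\kappa\,\partial_n\vartheta+\tfrac45\lambda\vartheta=0.$$

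The constants $\sigma,\kappa$ are defined in (6), and the weak formulation is (18).

### 1.3 Previous work

For renormalized solutions, weak limits with Maxwell's condition are due to Masmoudi and Saint-Raymond [MS], Saint-Raymond [SR] and Jiang and Masmoudi [JM]. The last paper also obtains strong convergence for $\alpha\sim\varepsilon^{1/2}$.

For strong solutions, Esposito, Guo, Kim and Marra [EGKM] treated $\alpha=1$ by an $L^2$–$L^6$–$L^\infty$ extension of Guo's method [G2]. The full range of $\alpha$ is due to Guo, Jung and Zhou [GJZ, Theorems 1.1 and 1.4]. Theirs is the only proof I know.

Linear hypocoercivity for Maxwell's condition is proved in [BCMT]. Medina [Me] combines it with the stretching method of [GJZ] to obtain well-posedness and decay for variable $\alpha$, with a smallness threshold depending on $\varepsilon$.

Theorems 1 and 2 compare with [GJZ] as follows.

- That paper assumes a $C^3$ boundary and $\Pi f_0=0$, and its data norm then dominates $[f_0]$. The boundary condition on $f_0$ is implicit there, since the bound on $\partial_tf$ forces it.
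- It proves (2) for $\alpha\gtrsim\varepsilon$. For $\alpha\ll\varepsilon$ it proves instead a bound around a rotating Maxwellian. We deduce that bound from (2) in §8.1.
- **Its statement needs one correction.** The term $\frac25\partial_t\bar\vartheta$ in (3) is absent from [GJZ]. This term vanishes when $\lambda=0$. For every $\lambda>0$, §8.2 gives admissible data for which it does not vanish, so the uncorrected equation fails. Bella, Feireisl and Oschmann [BFO] found the same term in the low Mach number limit of compressible fluids.

### 1.4 What is new

1. **One Korn-type inequality**, with no boundary condition, places $f$ in $H^1+\varepsilon L^2$ (§3). It replaces the test-function estimates in $L^2$ and $L^6$, the extension and averaging lemmas, and the $L^2_tL^3_x$ estimate. It also gives compactness.
2. **One differential inequality** controls $\Pi f$ uniformly in $\ell$, because damping and forcing both carry the factor $\ell$ (§4). It replaces the entire rotating Maxwellian analysis and extends (2) to $\alpha\ll\varepsilon$.
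3. **A barrier and a Lipschitz estimate** replace the iteration over bounces and the Jacobian computation in the $L^\infty$ bound (§5).

Several ingredients are borrowed. The norms in (2) come from [EGKM], and stretching to a single bounce comes from [GJZ]. The macroscopic equations are those of [G1], and the convolution formula in §3 is a version of Smith's [Sm]. Space-time Poincaré inequalities in kinetic theory appear in [AAMN, DHHM]. The trace weight $(n\cdot v)^2$ is classical (see [Mi]), and weights corrected by $n\cdot v$ are used in [CM].

## 2. Standard facts

Constants in $\lesssim$ depend only on $\Omega$ and $\beta$, and $\varepsilon\le1$ throughout.

**Collisions.** The frequency $\nu$ is radial and comparable to $\langle v\rangle=(1+|v|^2)^{1/2}$. The operator $L$ is symmetric, $\int fLf\,dv\gtrsim|f^\perp|_\nu^2$, and $P\Gamma(f,f)=0$; see [CIP, Chapters 3 and 7]. Grad's bound on the kernel of $K$ (see [G2, Lemma 3]) gives
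$$\sup_v|Kf|\lesssim|f|_2,\qquad\sup_v|wKf|\lesssim\sup_v|wf|.\tag{4}$$
Moreover,
$$|\Gamma(f,h)|_{1/\nu}\lesssim|f|_\nu|h|_\nu,\qquad\sup_v|\nu^{-1}w\Gamma(f,h)|\lesssim\sup_v|wf|\,\sup_v|wh|.\tag{5}$$
The first bound follows by duality from Cauchy–Schwarz, the collisional change of variables and $|v-v_*|\lesssim\nu(v)\nu(v_*)$. It implies $|Lf|_{1/\nu}\lesssim|f^\perp|_\nu$. The second follows from $w(v)\le w(v')w(v_*')$.

Let $A=(v\otimes v-\frac{|v|^2}3I)\sqrt\mu$ and $B=\frac{|v|^2-5}2v\sqrt\mu$. Both are orthogonal to $\ker L$. We use the classical identities [BGL]
$$\begin{gathered}\int A_{ij}L^{-1}A_{kl}\,dv=\sigma\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad\int B_iL^{-1}B_j\,dv=\tfrac52\kappa\,\delta_{ij},\\ \Gamma(\phi,\phi)=\tfrac12L(\phi^2/\sqrt\mu)\quad\text{for }\phi\in\ker L.\end{gathered}\tag{6}$$

**Transport.** Write $T=\varepsilon\partial_t+v\cdot\nabla_x$. Suppose $wf$ and $\nu^{-1}wTf$ are bounded. Then $f$ is Lipschitz along almost every characteristic, lies in $C_tL^2_{x,v}$, and has traces with the same bound as $f$. The chain rule and Green's formula hold [U], [CIP, Chapter 9].

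The operator $P_\gamma$ is an orthogonal projection in $L^2(\gamma_+)$, and $v\mapsto R_xv$ turns $\mathcal Bf$ into $f-\alpha Qf$. Hence $\mathcal B$ is an $L^2$ contraction, and solutions of (1) satisfy
$$\frac12\frac d{dt}\|f\|^2+\varepsilon^{-2}(Lf,f)+\Big(1-\frac\alpha2\Big)\ell\|Qf\|_+^2=\varepsilon^{-1}(g,f).\tag{7}$$
If $Pg=0$, and $\phi\in H^1(\Omega;\ker L)$ satisfies $\phi(x,R_xv)=\phi(x,v)$ on the boundary, then also
$$\frac d{dt}(f,\phi)=\varepsilon^{-1}(f,v\cdot\nabla\phi)-\ell\,(f,Q\phi)_+.\tag{8}$$
Every $\phi\in\mathcal N$ is allowed here and satisfies $v\cdot\nabla\phi=0$.

Finally, put $\chi=n\cdot v/\langle v\rangle$ and
$$\|f\|_*^2=\int_{\partial\Omega\times\mathbb R^3}f^2\,\frac{(n\cdot v)^2}{\langle v\rangle}\,dv\,dS.$$
Green's formula for $\chi f^2$ gives, with no boundary condition,
$$\int_0^\infty\|f\|_*^2\lesssim\sup_t\|f\|^2+\int_0^\infty\big(\|f\|_\nu^2+\|Tf\|_{1/\nu}^2\big).\tag{9}$$
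By Cauchy–Schwarz, for $\phi\in H^1(\Omega;\ker L)$,
$$\|P_\gamma f\|_+\lesssim\|f\|_*,\qquad|(f,Q\phi)_+|\lesssim\|f\|_*\|\phi\|_{H^1}.\tag{10}$$

## 3. A kinetic Korn inequality

In the variable $s=t/\varepsilon$ we have $T=\partial_s+v\cdot\nabla_x$. Let $D=(0,1)\times\Omega$. In the next two lemmas all norms include integration in $s$, and neither $\varepsilon$ nor $\alpha$ appears.

**Lemma 3.** Let $f$ be a function on $D\times\mathbb R^3$ with $\|f\|_\nu+\|Tf\|_{1/\nu}<\infty$. There is $\phi\in H^1(D;\ker L)$ such that
$$\|\phi\|_{H^1}\lesssim\|f\|+\|Tf\|_{1/\nu},\qquad\|f-\phi\|_\nu\lesssim\|f^\perp\|_\nu.$$

*Proof.* Write $Pf=(a+b\cdot v+c|v|^2)\sqrt\mu$ and $U=(a,b,c)$. Let $e(b)$ be the symmetric gradient. The polynomial $\mu^{-1/2}TPf$ in $v$ has the coefficients
$$\mathcal AU=\big(\partial_sa,\ \ \partial_sb+\nabla a,\ \ \partial_sc\,I+e(b),\ \ \nabla c\big).$$
Integrating $TPf=Tf-Tf^\perp$ against suitable polynomials times $\sqrt\mu$ gives, in $D$,
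$$\mathcal AU=G+\operatorname{div}_{s,x}H,\qquad\|G\|_{L^2}\lesssim\|Tf\|_{1/\nu},\qquad\|H\|_{L^2}\lesssim\|f^\perp\|.$$

*Every third derivative of $U$ is a constant-coefficient combination of second derivatives of $\mathcal AU$.* To see this, write $\equiv$ for equality modulo derivatives of $\mathcal AU$ of the appropriate order. Since $\nabla c\equiv0$, we have $\partial_ke_{ij}\equiv0$. Therefore
$$\partial_j\partial_kb_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}\equiv0,\qquad\partial_s^2b\equiv-\nabla\partial_sa\equiv0.$$
So all third derivatives of $b$ are $\equiv0$. Then $\nabla^3a\equiv-\nabla^2\partial_sb\equiv0$ and $\partial_s^3c\equiv-\partial_s^2\partial_1b_1\equiv0$. Every remaining third derivative is a derivative of $\partial_sa$ or $\nabla c$.

Take $\eta\in C_c^\infty(\mathbb R^4)$ with integral one, and define
$$J(z)=\int_0^1r^{-4}\,\frac zr\,\eta\Big(\frac zr\Big)\,dr.$$
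Then $\delta-\eta=\operatorname{div}J$, and $|\hat J(\xi)|=\big|\int_0^1\widehat{z\eta}(r\xi)\,dr\big|\le C_\eta\langle\xi\rangle^{-1}$. Write $(\delta-\eta)^{*3}=\delta-\tilde\eta$, so that $\tilde\eta\in C_c^\infty$. Extend $U,G,H$ by zero. By the preceding paragraph,
$$U-\tilde\eta*U=\sum_{i,j,k=0}^3J_i*J_j*J_k*\partial_{ijk}U=E*\mathcal AU\quad\text{in }\mathbb R^4.$$
The entries of $E$ are combinations of second derivatives of the $J_i*J_j*J_k$. Thus $|\hat E|\le C_\eta\langle\xi\rangle^{-1}$, and $E$ is supported in the truncated cone $\mathcal C=3\operatorname{conv}(\{0\}\cup\operatorname{supp}\eta)$.

Since $D$ is Lipschitz, each point of $\bar D$ has a neighbourhood $O$ and a choice of $\eta$ with $(O\cap D)-\mathcal C\subset D$. On $O\cap D$ the convolution only involves $\mathcal AU$ inside $D$, so
$$U=(\tilde\eta*U+E*G)+E*\operatorname{div}H.$$
By Plancherel, the first part has $H^1$ norm $\lesssim\|U\|_{L^2}+\|G\|_{L^2}$, and the second has $L^2$ norm $\lesssim\|H\|_{L^2}$. Gluing the first parts with a finite partition of unity gives the coefficients of $\phi$. ∎

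**Lemma 4.** Suppose in addition that $\iint f\sqrt\mu\,T\zeta=0$ for all $\zeta\in C_c^1((0,1)\times\bar\Omega)$. Then
$$\inf_{m\in\mathcal N}\|f-m\|\lesssim\|Tf\|_{1/\nu}+\|f^\perp\|_\nu.$$

*Proof.* Subtracting an element of $\mathcal N$ changes neither the hypothesis nor the right side. So if the claim fails, there are $f_k\perp\mathcal N$ with $\|f_k\|=1$ for which the right side tends to zero. By Lemma 3 and Rellich's theorem, a subsequence converges strongly to some $(a+b\cdot v+c|v|^2)\sqrt\mu$. Its coefficients $U$ lie in $H^1(D)$ and satisfy $\mathcal AU=0$. The hypothesis gives $b\cdot n=0$.

Now $c=c(s)$ and $\operatorname{div}b=-3c'$. Integrating over $\Omega$ gives $c'=0$. Hence $e(b)=0$ and $b(s)\in\mathcal R$. The field $\partial_sb=-\nabla a$ belongs to $\mathcal R$. It is also orthogonal to $\mathcal R$, whose elements are tangent and divergence free. So it vanishes, and $a$ is constant. The limit therefore lies in $\mathcal N$, is orthogonal to $\mathcal N$, and has norm one, which is impossible. ∎

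For functions of $(x,v)$, define the Hilbert norm
$$\|f\|_\varepsilon^2=\min_{\phi\in H^1(\Omega;\ker L)}\big(\|\phi\|_{H^1}^2+\varepsilon^{-2}\|f-\phi\|_\nu^2\big).$$
The minimizer $Sf$ depends linearly on $f$. Clearly $\|f\|_\nu+\varepsilon^{-1}\|f^\perp\|_\nu\lesssim\|f\|_\varepsilon$.

## 4. The linear $L^2$ estimate

In §§4–5 the source $g$ in (1) is given, and $wf_0$ and $\nu^{-1}wg$ are bounded.

**Proposition 5.** If $Pg=0$ and $f_0$ has zero mass, then for every $\alpha\in[0,1]$,
$$\mathcal E(f)^2+\int_0^\infty\big(\|f\|_\varepsilon^2+\|f\|_*^2\big)\lesssim\|f_0\|^2+\ell^{-1}\|\Pi f_0\|^2+\int_0^\infty\|g\|_{1/\nu}^2.$$

*Proof.* Call the right side $I$. The identity (7) and $Tf=g-\varepsilon^{-1}Lf$ give
$$\sup_t\|f\|^2+\int_0^\infty\big(\varepsilon^{-2}\|f^\perp\|_\nu^2+\ell\|Qf\|_+^2+\|Tf\|_{1/\nu}^2\big)\lesssim I.$$

Put $m=\Pi f$ and $h=f-m$. Since $Q\sqrt\mu=0$, (8) gives the hypothesis of Lemma 4 on each time interval $(k\varepsilon,(k+1)\varepsilon)$. Summing over $k$ yields $\int\|h\|^2\lesssim I$, and hence $\int\|h\|_\nu^2\lesssim I$. By (8) again,
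$$(m',\phi)=-\ell\,(f,Q\phi)_+=-\ell\,(Qf,\phi)_+\qquad(\phi\in\mathcal N).\tag{11}$$
Thus $\|Tm\|=\varepsilon\|m'\|\lesssim\alpha\|Qf\|_+\le\ell^{1/2}\|Qf\|_+$. Applying (9) to $h$ gives $\int\|h\|_*^2\lesssim I$.

It remains to bound $m$. If $\ell=0$ and $I<\infty$, then $m=0$. If $\ell>0$, take $\phi=m$ in (11) and use (10):
$$\frac1{2\ell}\frac d{dt}\|m\|^2+\|Qm\|_+^2=-(h,Qm)_+\lesssim\|h\|_*\|m\|.$$
A rigid motion vanishing on $\partial\Omega$ is zero, so the kernel of $Q$ in $\mathcal N$ is $\mathbb R\sqrt\mu$. By (11), $m$ has zero mass at all times. Hence $\|Qm\|_+\gtrsim\|m\|$, and integration gives
$$\int_0^\infty\|m\|^2\lesssim\ell^{-1}\|m(0)\|^2+\int_0^\infty\|h\|_*^2\lesssim I.$$

We now have $\int(\|f\|^2+\|f\|_*^2)\lesssim I$, which by (10) also bounds $P_\gamma f$. Lemma 3, summed over the same intervals, bounds $\int\|f\|_\varepsilon^2$. ∎

## 5. The linear $L^\infty$ estimate

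**Lemma 6.** For small $\varepsilon$ and every $\alpha\in[0,1]$, the problem
$$\varepsilon Tf+\nu f=q,\qquad f|_{\gamma_-}=\mathcal Bf,\qquad f(0)=f_0$$
has a unique solution if $wf_0$ and $\nu^{-1}wq$ are bounded. On every interval $[0,\tau]$,
$$\|wf\|_\infty\lesssim\|wf_0\|_\infty+\|\nu^{-1}wq\|_\infty.$$
The linear problem (1) also has a unique solution.

*Proof.* We have $P_\gamma w^{-1}=c_1\sqrt\mu$ and $P_\gamma(\chi\sqrt\mu)=c_2\sqrt\mu$ with constants $c_1,c_2>0$. Put $\Lambda=c_1/c_2$ and
$$\Phi=w^{-1}+\Lambda(2-\chi)\sqrt\mu,\qquad\text{so that}\quad w^{-1}\le\Phi\lesssim w^{-1}.$$
On $\gamma_-$ we have $\chi<0$. There $\Phi\ge\Phi(x,R_xv)$ and $\Phi\ge2\Lambda\sqrt\mu=P_\gamma\Phi$, so $\Phi\ge\mathcal B\Phi$. Also $|v\cdot\nabla\Phi|\lesssim\nu\Phi$, so $\varepsilon T\Phi+\nu\Phi\ge\nu\Phi/2$ for small $\varepsilon$.

For $f_0,q\ge0$, start from $f^0=0$ and obtain $f^{k+1}$ by integrating along straight lines with inflow $\mathcal Bf^k$. The sequence increases. By induction it stays below $(\|wf_0\|_\infty+2\|\nu^{-1}wq\|_\infty)\Phi$. Its limit is a solution with the stated bound. Signed data are handled by linearity.

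If $f_0=0$, then $\varepsilon^{-2}\Phi\int_0^t\|wq(s)\|_\infty\,ds$ is also a barrier. By (4), Picard iteration in the term $Kf$ therefore converges on bounded time intervals, and it solves (1). Uniqueness for both problems follows from the energy identity. ∎

**Proposition 7.** There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $\alpha\in[0,1]$, the solution of (1) satisfies
$$\|wf\|_\infty\lesssim\|wf_0\|_\infty+\varepsilon\|\nu^{-1}wg\|_\infty+\min\Big\{\varepsilon^{-1/2}\sup_t\|f\|_\varepsilon,\ \varepsilon^{-3/2}\sup_t\|f\|\Big\}.$$

*Proof.* Work on a bounded time interval, so that $M=\|wf\|_\infty$ is finite. Let $d=\|wf_0\|_\infty+\varepsilon\|\nu^{-1}wg\|_\infty$. Use the variables $t/\varepsilon^2$ (again called $t$) and $y=x/\varepsilon$. The equation becomes
$$(\partial_t+v\cdot\nabla_y+\nu)f=Kf+\varepsilon g\quad\text{in }\Omega_\varepsilon=\Omega/\varepsilon.$$
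For $z,z'\in\partial\Omega_\varepsilon$, the $C^2$ regularity of $\Omega$ gives
$$|n(z)-n(z')|\lesssim\varepsilon|z-z'|,\qquad|n(z)\cdot(z-z')|\lesssim\varepsilon|z-z'|^2.\tag{12}$$

*Step 1: reduction to a velocity average.* Put $r(t,y)=|f(t,y,\cdot)|_2$. By (4), $\nu^{-1}w|Kf|\lesssim M/R+e^{\beta R^2}r$ for every $R\ge1$. Lemma 6 with a fixed large $R$ gives
$$M\lesssim d+\|r\|_\infty.\tag{13}$$

*Step 2: geometry.* Fix a large $N$ and assume $\varepsilon N^7$ is sufficiently small. Given $y\in\bar\Omega_\varepsilon$, let $y^*$ be a nearest boundary point. Call $v$ *good* if $|v|\le N$ and $|n(y^*)\cdot v|\ge1/N$. The other velocities contribute at most $CM^2/N$ to $\int f^2dv$. If $y$ is on the boundary, we consider only outgoing $v$.

For good $v$, let $Y_s(v)$, $0<s\le N$, be the backward trajectory from $(y,v)$ with specular reflection. It stays within distance $N^2$ of $y$. If it first meets the boundary at $z$, then $|z-y^*|\le2N^2$, so $|n(z)\cdot v|\ge1/(2N)$ by (12).

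Again by (12), a flight leaving the boundary with speed at most $N$ and normal speed at least $1/(2N)$ lasts at least $c/(\varepsilon N^3)>N$. So there is at most one reflection, and there is none if $y$ is on the boundary.

Fix $s\in[N^{-2},N]$. Before reflection, $Y_s(v)=y-sv$. Suppose that two good velocities $v,v'$ have been reflected at $z=y-s_0v$ and $z'=y-s_0'v'$, where $s_0,s_0'\le s$. Then
$$z'-z=(s_0-s_0')v+s_0'(v-v').$$
The scalar product with $n(z)$ gives $|s_0-s_0'|\le2N^2|v-v'|+C\varepsilon N^3|z-z'|$. It follows that $|z-z'|\le6N^3|v-v'|$. Since $Y_s(v)=z+R_z(y-sv-z)$,
$$Y_s(v)-Y_s(v')=-sR_z(v-v')+(I-R_z)(z-z')+(R_z-R_{z'})(y-sv'-z').$$
By (12), the last two terms are $O(\varepsilon N^5|v-v'|)$. Hence $|Y_s(v)-Y_s(v')|\ge\frac s2|v-v'|$.

Thus $Y_s$ has a Lipschitz inverse on the reflected good velocities, and also on the unreflected ones. Consequently
$$\int_{\rm good}r(t-s,Y_s(v))^2\,dv\le9s^{-3}\Theta^2,\qquad\Theta:=\sup_{t,y}\|r(t)\|_{L^2(\Omega_\varepsilon\cap B(y,N^2))}.\tag{14}$$

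*Step 3: integration along trajectories.* Let $r_+$ be the essential supremum, over times and boundary points, of $(\int_{n\cdot v>0}f^2dv)^{1/2}$. Then $|P_\gamma f|\lesssim r_+\sqrt\mu$.

Integrate the equation backward along $Y_s(v)$ for time $\min(t,N)$. Use $|Kf|\lesssim r\lesssim M$ and $e^{-\nu N}\lesssim N^{-2}$, and set $r=0$ for negative times. For almost every $(t,y)$ and almost every good $v$, we get
$$|f(t,y,v)|\lesssim d+N^{-2}M+\int_{N^{-2}}^Nr(t-s,Y_s(v))\,ds+r_+\sqrt{\mu(v)}.$$
The same holds almost everywhere on the outgoing boundary, without the last term.

Take $L^2$ norms in $v$, use (14), and add the remaining velocities. Doing this first on the boundary and then in the interior gives
$$r_++\|r\|_\infty\le CN^{-1/2}M+C_N(d+\Theta),$$
with $C$ independent of $N$. Choose $N$ large enough to absorb the first term in (13), and then choose $\varepsilon_0$. This proves $M\lesssim d+\Theta$.

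In the original variables, $\Theta$ is $\varepsilon^{-3/2}$ times the largest $L^2$ norm of $f(t)$ over a spatial ball of radius $N^2\varepsilon$. That norm is at most $\|f\|$. By Hölder's inequality and $H^1\subset L^6$, it is also at most $C\varepsilon\|Sf\|_{H^1}+\|f-Sf\|\lesssim\varepsilon\|f\|_\varepsilon$. ∎

## 6. Proof of Theorem 1

**The nonlinear term.** Let $f$ be a function of $(x,v)$ and $M=\|wf\|_\infty$. Pointwise in $x$,
$$|f|_\nu\le|Sf|_\nu+\min\{|f-Sf|_\nu,\,CM\}.$$
The minimum has $L^6_x$ norm $\lesssim(\varepsilon\|f\|_\varepsilon)^{1/3}M^{2/3}$. Therefore
$$\big\||f|_\nu\big\|_{L^6_x}\lesssim\|f\|_\varepsilon+\varepsilon^{1/2}\|wf\|_\infty.\tag{15}$$
Now split $h=Sh+(h-Sh)$ and use (5). Hölder's inequality, with exponents $(3,6)$ for the first part and $(\infty,2)$ for the second, gives
$$\|\Gamma(f,h)\|_{1/\nu}+\|\Gamma(h,f)\|_{1/\nu}\lesssim\big(\|f\|_\varepsilon+\varepsilon^{1/2}\|wf\|_\infty\big)\|h\|_\varepsilon.\tag{16}$$

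Define
$$\|f\|_X=\sum_{j=0}^1\Big[\Big(\int_0^\infty\|\partial_t^jf\|_\varepsilon^2\Big)^{1/2}+\varepsilon^{j+1/2}\|w\partial_t^jf\|_\infty\Big],$$
$$\|g\|_Y=\sum_{j=0}^1\Big[\Big(\int_0^\infty\|\partial_t^jg\|_{1/\nu}^2\Big)^{1/2}+\varepsilon^{j+3/2}\|\nu^{-1}w\partial_t^jg\|_\infty\Big].$$
The Sobolev inequality in time reads
$$\sup_t\|f\|_\varepsilon^2\le\int_0^\infty\big(\|f\|_\varepsilon^2+\|\partial_tf\|_\varepsilon^2\big).\tag{17}$$
Together with (5) and (16), it gives $\|\Gamma(f,h)\|_Y\lesssim\|f\|_X\|h\|_X$.

**The linear problem.** Let $g\in Y$ with $Pg=0$ and $g(0)=\Gamma(f_0,f_0)$. Let $\dot f$ solve (1) with datum $\dot f_0$ and source $\partial_tg$. Since $f_0$ satisfies the boundary condition, $f=f_0+\int_0^t\dot f$ solves (1) with datum $f_0$ and source $g$.

Green's formula for $f_0$ gives $(\dot f_0,\phi)=-\ell(Qf_0,Q\phi)_+$ for $\phi\in\mathcal N$. So $\dot f_0$ has zero mass, and
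$$\ell^{-1/2}\|\Pi\dot f_0\|\lesssim\ell^{1/2}\|Qf_0\|_+\le[f_0].$$
Apply Proposition 5 to $f$ and $\dot f$, and then (17). Next apply Proposition 7, using the first entry of the minimum for $f$ and the second for $\dot f$. The result is
$$\mathcal E(f)+\mathcal E(\partial_tf)+\|f\|_X\lesssim[f_0]+\|g\|_Y.$$

**Existence.** Lemma 3, applied to the time-independent function $f_0$, gives $\|f_0\|_\varepsilon\lesssim[f_0]$. For a large constant $C_1$, the closed set
$$\{h\in X:\ h(0)=f_0,\ \|h\|_X\le C_1[f_0]\}$$
therefore contains $e^{-t}f_0$. For $h$ in this set, let $\Psi h$ solve (1) with source $\Gamma(h,h)$. The linear estimate, applied with zero data in the case of differences, gives
$$\|\Psi h\|_X\lesssim[f_0]+\|h\|_X^2,\qquad\|\Psi h-\Psi h'\|_X\lesssim(\|h\|_X+\|h'\|_X)\|h-h'\|_X.$$
For $C_1$ large and then $\delta_0$ small, $\Psi$ is a contraction of this set. Its fixed point solves the Boltzmann equation and satisfies $\|f\|_X\lesssim[f_0]$. It also satisfies (2), the $L^6$ bound coming from (15) and (17).

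**Uniqueness and positivity.** In this paragraph constants may depend on $\varepsilon$, the solutions and a bounded time interval. We use the following observation: *if $wy$ is bounded and $\|y(t)\|^2\le C\int_0^t\|y\|_\nu^2$, then $y=0$.* Indeed, $\|y\|_\nu^2\le CR\|y\|^2+Ce^{-\beta R^2}$ for $R\ge1$. Gronwall's inequality gives $\|y(t)\|^2\le Ce^{CRt-\beta R^2}$, and we let $R\to\infty$.

By (7) and (5), the observation applies to the difference of any two solutions. This proves uniqueness.

For positivity, $G=F/\sqrt\mu$ satisfies $\varepsilon TG=\Gamma(G,G)$ and the boundary condition. Write $G=G_+-y$, where $y$ is the negative part. Then $y(0)=0$, and $0\le y\le\mathcal By$ on $\gamma_-$. Moreover $y\,\Gamma(G_+,G_+)\ge0$, because the loss term vanishes where $y>0$. Hence
$$\frac{\varepsilon^2}2\frac d{dt}\|y\|^2\le-(\Gamma(G,G),y)\le\big(\Gamma(y,G_+)+\Gamma(G,y),y\big)\le C\|y\|_\nu^2,$$
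and so $y=0$. ∎

## 7. Proof of Theorem 2

**Weak formulation.** Let $V$ consist of the pairs $W=(\varphi,\zeta)\in H^1(\Omega)^3\times H^1(\Omega)$ with $\operatorname{div}\varphi=0$ and $\varphi\cdot n=0$. If $\lambda=\infty$, require $W|_{\partial\Omega}=0$ and omit the boundary integral below. For $Z=(u,\vartheta)$, put
$$\begin{aligned}\mathsf m(Z,W)&=\int_\Omega u\cdot\varphi+(\tfrac52\vartheta-\bar\vartheta)\zeta,\\ \mathsf a(Z,W)&=\int_\Omega\big(2\sigma\,e(u):e(\varphi)+\tfrac52\kappa\nabla\vartheta\cdot\nabla\zeta\big)+\lambda\int_{\partial\Omega}(u\cdot\varphi+2\vartheta\zeta),\\ \mathsf b(u';Z,W)&=\int_\Omega u\cdot(u'\cdot\nabla)\varphi+\tfrac52\vartheta\,u'\cdot\nabla\zeta.\end{aligned}$$
The form $\mathsf m$ is an inner product equivalent to that of $L^2$. The form $\mathsf b(u';\cdot,\cdot)$ is antisymmetric when $u'$ is tangent and divergence free.

A Leray–Hopf weak solution is a function $Z\in L^2_{\rm loc}([0,\infty);V)$, weakly continuous in $L^2$, such that
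$$\frac d{dt}\mathsf m(Z,W)+\mathsf a(Z,W)=\mathsf b(u;Z,W)\qquad(W\in V)\tag{18}$$
and $\mathsf m(Z,Z)(t)+2\int_0^t\mathsf a(Z,Z)\le\mathsf m(Z,Z)(0)$. If $\lambda=0$, the choice $W=(0,1)$ shows that $\bar\vartheta$ is constant.

**Step 1: compactness.** By the bound in $X$, the functions $Sf^\varepsilon$ are bounded in $H^1(\mathbb R_+;H^1(\Omega;\ker L))$, and $\sup_t\|f^\varepsilon-Sf^\varepsilon\|_\nu\lesssim\varepsilon$. The theorems of Rellich and Ascoli give a subsequence along which
$$f^\varepsilon\to f^*\in H^1(\mathbb R_+;H^1(\Omega;\ker L))$$
in $\|\cdot\|_\nu$, locally uniformly in $t\ge0$. In particular $f^*$ has the prescribed initial value. We may also assume that $\varepsilon^{-1}(f^\varepsilon)^\perp\rightharpoonup\psi$ weakly in $L^2(\nu\,dt\,dx\,dv)$.

The functions $Tf^\varepsilon$ are bounded in $L^2(\nu^{-1}dt\,dx\,dv)$, so they converge weakly to $v\cdot\nabla f^*$. By Proposition 5, the traces of $f^\varepsilon$ are bounded for the norm $(\int\|\cdot\|_*^2\,dt)^{1/2}$. Green's formula identifies their weak limit as the trace of $f^*$.

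**Step 2: constraints and fluxes.** By (5), we may pass to the limit in (1):
$$v\cdot\nabla f^*+L\psi=\Gamma(f^*,f^*).$$
Applying $P$ gives $\operatorname{div}u=0$ and $\nabla(\varrho+\vartheta)=0$. Mass conservation gives $\int\varrho=0$, so $\varrho=\bar\vartheta-\vartheta$. It follows that $v\cdot\nabla f^*=A:\nabla u+B\cdot\nabla\vartheta$. By (6), parity and Gaussian integration,
$$\int A\psi\,dv=u\otimes u-\tfrac13|u|^2I-2\sigma e(u),\qquad\int B\psi\,dv=\tfrac52(u\vartheta-\kappa\nabla\vartheta).\tag{19}$$

Take $\phi=\zeta\sqrt\mu$ in (8) and multiply by $\varepsilon$. In the limit, $\int u\cdot\nabla\zeta=0$ for all $\zeta\in H^1$. So $u\cdot n=0$, and
$$Qf^*=\Big(u\cdot v+\vartheta\frac{|v|^2-4}2\Big)\sqrt\mu.$$
If $\lambda=\infty$, then $\int\|Qf^\varepsilon\|_+^2\lesssim\ell^{-1}\to0$. Hence $Qf^*=0$, that is, $u$ and $\vartheta$ vanish on $\partial\Omega$. In every case $Z=(u,\vartheta)\in H^1(\mathbb R_+;V)$.

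**Step 3: the equation.** Given $W\in V$, use $\phi=(\varphi\cdot v+\zeta\frac{|v|^2-5}2)\sqrt\mu$ in (8). On the left,
$$(f^*,\phi)=\int u\cdot\varphi+(\tfrac32\vartheta-\varrho)\zeta=\mathsf m(Z,W).$$
This is where the nonlocal term enters.

The function $v\cdot\nabla\phi=A:\nabla\varphi+B\cdot\nabla\zeta$ is orthogonal to $\ker L$. So the first term on the right of (8) converges weakly in time to $(\psi,v\cdot\nabla\phi)$, which is given by (19).

The boundary term vanishes if $\lambda=\infty$. Otherwise, by (10) and Step 1, $\ell(f^\varepsilon,Q\phi)_+$ converges weakly to
$$\sqrt{2\pi}\,\lambda\,(Qf^*,Q\phi)_+=\lambda\int_{\partial\Omega}(u\cdot\varphi+2\vartheta\zeta).$$
Here we used that $\sqrt{2\pi}\int_{n\cdot v>0}|v|^{2k}\mu\,n\cdot v\,dv$ equals $1,4,24$ for $k=0,1,2$. This proves (18). Taking $W=Z(t)$ gives the energy equality.

**Step 4: uniqueness of the limit.** This is the usual weak–strong argument. Let $Z'=(u',\vartheta')$ be a Leray–Hopf solution with the same data, and put $W=Z'-Z$. Since $Z\in H^1(\mathbb R_+;V)$, each solution may be used as a test function for the other. Combining the resulting identity with the two energy relations gives
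$$\tfrac12\mathsf m(W,W)(t)+\int_0^t\mathsf a(W,W)\le\int_0^t\mathsf b(u'-u;Z,W)\lesssim\sup_t\|Z\|_{L^6}\int_0^t\|W\|_{L^2}^{1/2}\|W\|_{H^1}^{3/2}.$$
Korn's inequality gives $\|W\|_{H^1}^2\lesssim\mathsf a(W,W)+\|W\|_{L^2}^2$. The inequalities of Young and Gronwall then give $W=0$. In particular the whole family $f^\varepsilon$ converges.

**Step 5: large times.** Given $\tau>0$, (2) provides $t_1\le\tau$ with $\|f^\varepsilon(t_1)\|^2\lesssim1/\tau$. Apply Proposition 5 from time $t_1$. By (16), the source term is absorbed if $\delta_0$ is small. Thus
$$\int_\tau^\infty\|f^\varepsilon\|^2\lesssim\tau^{-1}+\ell^{-1}\|\Pi f^\varepsilon(t_1)\|^2.$$
If $\lambda>0$, the last term is $\lesssim1/(\ell\tau)$. If $\lambda=0$, then $\Pi f_0^\varepsilon=0$, and (10) and (11) give
$$\|\Pi f^\varepsilon(t_1)\|\lesssim\ell\int_0^\tau\|f^\varepsilon\|_*\lesssim\ell\sqrt\tau.$$
The last term is then $\lesssim\ell\tau$, which tends to zero with $\varepsilon$. In both cases
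$$\lim_{\tau\to\infty}\limsup_{\varepsilon\to0}\int_\tau^\infty\|f^\varepsilon\|^2=0.$$
With Step 1, this proves convergence in $L^2(\mathbb R_+;L^2_{x,v})$. The time derivatives are bounded in that space, so convergence in $L^\infty(\mathbb R_+;L^2_{x,v})$ follows by interpolation. ∎

## 8. The statements of [GJZ]

This section is not needed for Theorems 1 and 2.

### 8.1 The bound around a rotating Maxwellian

For small $p=(\theta,\mathfrak u)\in\mathbb R\times\mathcal R$, the rotating Maxwellian of [GJZ] is
$$\tilde\mu_p=c_p\exp\Big(-\frac{|v|^2-2v\cdot\mathfrak u(x)}{2(1+\theta)}\Big),$$
where $c_p$ makes the total mass equal to $|\Omega|$. Let $\tilde P$ be the orthogonal projection onto $\operatorname{span}\{1,v,|v|^2\}\sqrt{\tilde\mu_p}$.

**Corollary 8.** In Theorem 1, let $\alpha\le\varepsilon$ and $\Pi f_0=0$. There is a path $p(t)$ with $p(0)=0$ such that $\tilde\mu=\tilde\mu_{p(t)}$ and $F(t)$ have the same mass, energy and angular momenta along $\mathcal R$. Put $\tilde f=(F-\tilde\mu)/(\varepsilon\sqrt{\tilde\mu})$ and $\tilde f_j=\partial_t^j\tilde f$. For $j=0,1$,
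$$\sup_t\big(\|\tilde f_j\|+\varepsilon^{-1}|\partial_t^jp|+\|\tilde P\tilde f\|_{L^6}\big)\lesssim[f_0],$$
$$\int_0^\infty\big(\|\tilde P\tilde f_j\|_\nu^2+\varepsilon^{-2}\|(I-\tilde P)\tilde f_j\|_\nu^2+\ell\|\tilde f_j\|_+^2+\varepsilon^{-2}|\partial_t^jp|^2\big)\lesssim[f_0]^2.$$

The collision frequency of $\tilde\mu$ is comparable to $\nu$. So these bounds and (2) contain the estimate of [GJZ, Theorem 1.4].

*Proof.* Let $k(t)=\|f\|+\|\partial_tf\|$. Its norm in $L^2\cap L^\infty(\mathbb R_+)$ is $\lesssim[f_0]$. The condition on $p$ is
$$\Pi\big((\tilde\mu_p-\mu)/\sqrt\mu\big)=\varepsilon\Pi f.$$
The derivative of $(\tilde\mu_p-\mu)/\sqrt\mu$ at $p=0$ is the map $p\mapsto(\mathfrak u\cdot v+\theta\frac{|v|^2-3}2)\sqrt\mu$. This is an isomorphism onto the zero-mass part of $\mathcal N$. The inverse function theorem gives $p(t)$, with $|p|+|p'|\lesssim\varepsilon k$.

Taylor expansion of $\tilde f=\sqrt{\mu/\tilde\mu}\,f+(\mu-\tilde\mu)/(\varepsilon\sqrt{\tilde\mu})$ now gives, for small $\varepsilon_0$,
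$$\tilde f_j=(I-\Pi)\partial_t^jf+r_j,\qquad|r_j|\lesssim\varepsilon k\,w^{1/8}\big(|f|+|\partial_t^jf|+w^{-1}\big).$$
Let $h$ be $f$, $\partial_tf$, $f^\perp$ or $\partial_tf^\perp$. By (2), $\varepsilon^{3/2}\|wh\|_\infty\lesssim1$. Distinguishing whether or not $w^{1/4}\le\varepsilon^{-1}$, we get $w^{1/4}|h|\lesssim\varepsilon^{-1}|h|+w^{-3/8}$. Therefore
$$\|r_j\|\lesssim k,\qquad\varepsilon^{-1}\|r_j\|_\nu\lesssim k\,(1+\|f\|_\varepsilon+\|\partial_tf\|_\varepsilon),\qquad\|r_j\|_+\lesssim k\,(1+\|f\|_++\|\partial_tf\|_+).$$
Also $\sup_x|r_0|_2\lesssim k$ and $|(\tilde P-P)h|_\nu\lesssim\varepsilon|h|_2$ for every $h\in L^2_v$. Each claimed bound now follows from (2), (15), $\|f\|_X\lesssim[f_0]$ and $\ell\le1$. ∎

### 8.2 The nonlocal term cannot be dropped

Let $\lambda\in(0,\infty]$, and let $\Delta_\lambda$ be the Laplacian with the corresponding Robin or Dirichlet condition. The function $e^{\kappa\Delta_\lambda}1$ is nonzero and satisfies that condition, so it is not constant. Hence there is an arbitrarily small $\vartheta_0\in C_c^\infty(\Omega)$ with
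$$\int\vartheta_0=0,\qquad\int e^{\kappa\Delta_\lambda}\vartheta_0=\int\vartheta_0\,e^{\kappa\Delta_\lambda}1\ne0.\tag{20}$$
We construct admissible data whose limit is $(\varrho_0,u_0,\vartheta_0)=(-\vartheta_0,0,\vartheta_0)$.

Choose $\beta'<\frac14$ with $\beta'-\beta\ge2(\frac14-\beta')$. The function $\hat B=L^{-1}B$ satisfies $|\hat B|\lesssim e^{-\beta'|v|^2}$. Indeed, $\hat B=\nu^{-1}(B+K\hat B)$ is bounded by (4). For large $R_0$, the operator $\mathbf 1_{|v|>R_0}\nu^{-1}K$ is a contraction on $L^\infty$, both with and without the weight $e^{\beta'|v|^2}$. This gives the decay of the tail of $\hat B$.

Define $R$ by $e^{-(1/4-\beta')R^2}=\varepsilon$, and let $q=(|v|^2-5)/2$. Set $f_0=\phi+\varepsilon\psi$, where
$$\phi=\vartheta_0q\sqrt\mu,\qquad\psi=\tfrac12\vartheta_0^2(q^2\sqrt\mu)^\perp-\mathbf 1_{|v|\le R}\hat B\cdot\nabla\vartheta_0.$$
This datum vanishes near $\partial\Omega$. It satisfies $\Pi f_0=0$, because $\int\vartheta_0=0$, $\hat B$ is a radial function times $v$, and $\nabla\vartheta_0\perp\mathcal R$.

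For $|v|\le R$ we have $\varepsilon|\hat B|\lesssim\sqrt\mu$. With $z=\varepsilon\vartheta_0q$, it follows that for small $\varepsilon$
$$F(0)/\mu=1+z+\tfrac12z^2+O(\varepsilon)(1+|z|)>0.$$
By (6),
$$\dot f_0=-\varepsilon^{-1}L(\mathbf 1_{|v|>R}\hat B)\cdot\nabla\vartheta_0-v\cdot\nabla\psi+\Gamma(\phi,\psi)+\Gamma(\psi,\phi)+\varepsilon\Gamma(\psi,\psi).$$
For $|v|>R$ we have $\nu w|\hat B|\lesssim\varepsilon$. So $f_0$, $\varepsilon^{-1}f_0^\perp$, $\dot f_0$ and their spatial gradients are all bounded by $C\|\vartheta_0\|_{C^3}w^{-1}$. The hypotheses of Theorem 2, and those of [GJZ, Theorem 1.1], therefore hold.

The limit has $u=0$, as one sees by taking $W=(u,0)$ in (18). If it also satisfied $\partial_t\vartheta=\kappa\Delta\vartheta$, then (3) would force $\bar\vartheta\equiv0$ and $\vartheta(t)=e^{t\kappa\Delta_\lambda}\vartheta_0$. This contradicts (20).

## References

[AAMN] D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, *Variational methods for the kinetic Fokker–Planck equation*, Anal. PDE 17 (2024).

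[BGL] C. Bardos, F. Golse, C. D. Levermore, *Fluid dynamic limits of kinetic equations I*, J. Stat. Phys. 63 (1991).

[BFO] P. Bella, E. Feireisl, F. Oschmann, *Rigorous derivation of the Oberbeck–Boussinesq approximation revealing unexpected term*, arXiv:2206.14041.

[BCMT] A. Bernou, K. Carrapatoso, S. Mischler, I. Tristani, *Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition*, arXiv:2102.07709.

[CM] K. Carrapatoso, S. Mischler, *The kinetic Fokker–Planck equation in a domain: ultracontractivity, hypocoercivity and long-time asymptotic behavior* (2024).

[CIP] C. Cercignani, R. Illner, M. Pulvirenti, *The Mathematical Theory of Dilute Gases*, Springer, 1994.

[DHHM] H. Dietert, F. Hérau, H. Hutridurga, C. Mouhot, *Quantitative geometric control in linear kinetic theory*, arXiv:2209.09340.

[EGKM] R. Esposito, Y. Guo, C. Kim, R. Marra, *Stationary solutions to the Boltzmann equation in the hydrodynamic limit*, Ann. PDE 4 (2018).

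[G1] Y. Guo, *The Vlasov–Maxwell–Boltzmann system near Maxwellians*, Invent. Math. 153 (2003).

[G2] Y. Guo, *Decay and continuity of the Boltzmann equation in bounded domains*, Arch. Ration. Mech. Anal. 197 (2010).

[GJZ] Y. Guo, J. Jung, F. Zhou, *Strong diffusive limit of the Boltzmann equation with Maxwell boundary condition*, arXiv:1809.06763.

[JM] N. Jiang, N. Masmoudi, *Boundary layers and incompressible Navier–Stokes–Fourier limit of the Boltzmann equation in bounded domain I*, Comm. Pure Appl. Math. 70 (2017).

[MS] N. Masmoudi, L. Saint-Raymond, *From the Boltzmann equation to the Stokes–Fourier system in a bounded domain*, Comm. Pure Appl. Math. 56 (2003).

[Me] R. Medina, *The Boltzmann equation on smooth and cylindrical domains with Maxwell boundary conditions*, arXiv:2510.13260.

[Mi] S. Mischler, *Kinetic equations with Maxwell boundary conditions*, arXiv:0812.2389.

[SR] L. Saint-Raymond, *Hydrodynamic Limits of the Boltzmann Equation*, Lecture Notes in Math. 1971, Springer, 2009.

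[Sm] K. T. Smith, *Formulas to represent functions by their derivatives*, Math. Ann. 188 (1970).

[U] S. Ukai, *Solutions of the Boltzmann equation*, in *Patterns and Waves*, North-Holland, 1986.
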